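\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\paren}[1]{\left( #1 \right)}
\newcommand{\col}{{1 \to 2}}
\newcommand{\row}{{2 \to \infty}}
\newcommand{\gF}{\gamma_{\mathrm F}}
\newcommand{\one}{\mathbf 1}

\title{Normalized SVD: A Short Proof of Tight Matrix Factorization Bounds for Differentially Private Continual Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_n$ be the $n\times n$ matrix with ones on and below the diagonal and zeros above it. Henzinger, Kalinin, and Upadhyay proved that its factorization norms $\gamma_2(M_n)$ and $\gF(M_n)$ exceed $\frac{\log(n)}{\pi}$ by at least $0.701$, and gave an explicit factorization for which the excess is $0.846+o(1)$ and $0.748+o(1)$ at most, respectively. We give a short, self-contained proof of their theorem using a different factorization. The proof also closes both gaps: it shows that
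\[
\gamma_2(M_n),\ \gF(M_n)\;=\;\frac{\log(n)}{\pi}+\frac{\gamma+\log(16/\pi)}{\pi}+o(1),
\]
where $\gamma$ is Euler's constant, and that one explicit factorization attains this value for both norms. The additive constant is about $0.7019$. The main step is a telescoping identity that lets us normalize the columns of the right factor without inverting any matrix.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:introduction}

In continual counting, one publishes all prefix sums of a private stream $x\in\mathbb R^n$, that is, the vector $M_nx$, where
\[
M_n[i,j]=\one[i\ge j],\qquad 1\le i,j\le n .
\]
The \emph{matrix mechanism}~\cite{li2015matrix} does this by choosing a factorization $M_n=LR$ and publishing $L(Rx+z)$ with Gaussian noise $z$. Privacy requires noise proportional to $\norm{R}_\col$, the largest Euclidean norm of a column of $R$. The standard deviation of the $i$-th answer is then proportional to the norm of the $i$-th row of $L$. Writing $\norm{L}_\row$ for the largest row norm and $\norm{L}_{\mathrm F}$ for the Frobenius norm, the best worst-case and average errors are therefore governed by
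\[
\gamma_2(M_n):=\inf_{M_n=LR}\norm{L}_\row\norm{R}_\col
\qquad\text{and}\qquad
\gF(M_n):=\inf_{M_n=LR}\tfrac1{\sqrt n}\norm{L}_{\mathrm F}\norm{R}_\col ,
\]
where the inner dimension is arbitrary. Since $\frac1{\sqrt n}\norm L_{\mathrm F}\le\norm L_\row$, we have $\gF\le\gamma_2$.

The main theorem of Henzinger, Kalinin, and Upadhyay~\cite[Theorem 1]{HKU} states that there is an explicit factorization $M_n=LR$ with
\begin{equation}
\label{eq:HKU}
\begin{aligned}
0.701+\frac{\log(n)}{\pi}&\le\gamma_2(M_n)\le\norm L_\row\norm R_\col\le0.846+\frac{\log(n)}{\pi}+o(1),\\
0.701+\frac{\log(n)}{\pi}&\le\gF(M_n)\le\tfrac1{\sqrt n}\norm L_{\mathrm F}\norm R_\col\le0.748+\frac{\log(n)}{\pi}+o(1).
\end{aligned}
\end{equation}
We give a simpler proof, which yields a stronger statement. Throughout, $\log$ is the natural logarithm, $\gamma$ is Euler's constant, and
\[
c_*:=\frac{\gamma+\log(16/\pi)}{\pi}=0.70189\ldots
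\]

\begin{theorem}[Main Result]
\label{thm:main}
For every $n\ge1$,
\[
c_*+\frac{\log(n)}{\pi}\le\gF(M_n)\le\gamma_2(M_n).
\]
Moreover, the explicit factorization $M_n=LR$ of Definition~\ref{def:NSVD} satisfies, as $n\to\infty$,
\[
\tfrac1{\sqrt n}\norm L_{\mathrm F}\norm R_\col\le\norm L_\row\norm R_\col\le c_*+\frac{\log(n)}{\pi}+O\paren{\frac{\log\log(n)}{\log(n)}}.
\]
\end{theorem}

Since $0.701<c_*<0.702$, Theorem~\ref{thm:main} implies both lines of eq.~\eqref{eq:HKU}.

\subsection*{Comparison with prior work for the \texorpdfstring{$\gamma_2$}{gamma-2}-norm}
Mathias~\cite{mathias} proved $\gamma_2(M_n)\le1+\frac{\log(n)}\pi$. Explicit factorizations with the same leading term include the square root factorization~\cite{bennett,FHU}, the group algebra factorization~\cite{HU}, and the normalized square root (NSR) factorization~\cite{HKU}. Table~\ref{tab:results} lists their additive constants. The lower bound by the average singular value is due to Matou\v{s}ek, Nikolov, and Talwar~\cite{MNT}, and the constant $c_*$ was extracted from it in~\cite{HKU}. Recent work~\cite{AK} still lists the bounds of~\cite{HKU} as the best available, and we know of no other proof of them. Theorem~\ref{thm:main} shows that the lower bound is the truth up to $o(1)$.

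\subsection*{Comparison with prior work for the \texorpdfstring{$\gF$}{gamma-F}-norm}
The same singular value bound holds for $\gF$; see Li and Miklau~\cite{LM} and Henzinger, Upadhyay, and Upadhyay~\cite{HUU}. The upper bound on $\gF$ in~\cite{HKU} needs its own computation, an average over all rows of the NSR factor. Here no such computation is needed, because our bound on the largest row already has a constant below $0.748$.

\begin{table}[t]
\centering
\caption{The constant $c$ in bounds of the form $c+\frac{\log(n)}{\pi}+o(1)$. The values in the first three rows were computed in~\cite{HKU}.}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
 & $\gamma_2$ & $\gF$\\ \hline
Square root factorization~\cite{bennett,FHU} & $1.066$ & $0.907$\\ \hline
Group algebra factorization~\cite{HU} & $0.981$ & $0.981$\\ \hline
Normalized square root factorization~\cite{HKU} & $0.846$ & $0.748$\\ \hline
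Factorization of this paper & $c_*\approx0.7019$ & $c_*\approx0.7019$\\ \hline\hline
Lower bound~\cite{MNT,HUU,HKU} & $c_*\approx0.7019$ & $c_*\approx0.7019$\\ \hline
\end{tabular}
\label{tab:results}
\end{table}

\subsection*{Implications in private training}
Theorem~\ref{thm:main} shows that, up to $o(1)$, there is no trade-off between worst-case and average error for the Gaussian matrix mechanism. Our factors can also be made square and lower triangular, like those of NSR (Section~\ref{sec:triangular}). The error term in the theorem decays slowly, and we do not claim an improvement over NSR at the values of $n$ used in practice.

\subsection{Our Techniques for Upper Bound}
Suppose $M_n=BC$, and let $D=\operatorname{diag}(d_1,\dots,d_n)$ hold the column norms of $C$. Following~\cite{HKU}, which analyzes a heuristic from private training~\cite{choquette}, we pass to the normalized right factor $CD^{-1}$. In~\cite{HKU}, $C=M_n^{1/2}$ and the left factor is then forced to be $M_nDC^{-1}$. Most of that proof is spent on this matrix: it bounds each entry, estimates six sums for each row, and treats three ranges of rows separately.

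We instead take the left factor $DB$, whose row norms are known exactly. The product is now $DM_nD^{-1}$ rather than $M_n$, but the difference telescopes:
\begin{equation}
\label{eq:telescope}
\paren{M_n-DM_nD^{-1}}[i,j]=\one[i\ge j]\,\frac{d_j-d_i}{d_j}=\sum_{t=1}^{n-1}\one[t<i]\cdot\frac{d_t-d_{t+1}}{d_j}\cdot\one[t\ge j].
\end{equation}
The right-hand side is itself a factorization, and we append it to the factors. When $d_1\ge\dots\ge d_n$, this costs at most $d_1/d_n-1$. The differences $d_t-d_{t+1}$ also appear in~\cite{HKU}, through summation by parts. The new point is to factor the remainder separately, so that it is never multiplied by $C^{-1}$.

\subsection*{Finding the factors}
We now want a starting factorization for which $\norm{B_{i,:}}_2\norm{C_{:,i}}_2$ is small for every $i$, and $d_1/d_n$ is close to $1$. For the first property we split the singular value decomposition (SVD) evenly between the two factors, which is the factorization associated with the singular value bound~\cite{LM}. Its singular vectors are sines on one side and cosines on the other, so $\norm{B_{i,:}}_2^2+\norm{C_{:,i}}_2^2$ is nearly constant. For the second property we factor a slightly larger matrix and discard the indices near its two ends.

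\begin{definition}[Normalized SVD Factorization]
\label{def:NSVD}
For $n\ge2$, let $m=\lceil n/\log(n)\rceil$ and $N=n+2m$, and let $M_N=U\Sigma V^\top$ be the SVD given in closed form in Lemma~\ref{lem:svd}. Let $B$ consist of rows $m+1,\dots,m+n$ of $U\Sigma^{1/2}$, and let $C$ consist of the columns of $\Sigma^{1/2}V^\top$ with the same indices, so that $BC=M_n$. Put
\begin{equation}
\label{eq:data}
d_j=\norm{C_{:,j}}_2,\qquad D=\operatorname{diag}(d_1,\dots,d_n),\qquad p=\max_i d_i\norm{B_{i,:}}_2 .
\end{equation}
The \emph{Normalized SVD} factorization is
\begin{equation}
\label{eq:factors}
L=\begin{pmatrix}p^{-1/2}DB & E\end{pmatrix},\qquad
R=\begin{pmatrix}p^{1/2}CD^{-1}\\ F\end{pmatrix},
\end{equation}
where, for $1\le i,j\le n$ and $1\le t\le n-1$,
\begin{equation}
\label{eq:EF}
E[i,t]=\one[t<i]\sqrt{\frac{d_t-d_{t+1}}{d_n}},\qquad
F[t,j]=\one[t\ge j]\,\frac{\sqrt{(d_t-d_{t+1})\,d_n}}{d_j}.
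\end{equation}
\end{definition}

Lemma~\ref{lem:profile} shows that $d_1\ge\dots\ge d_n$, so these square roots are real.

\section{Proof of Lower Bounds in Theorem~\ref{thm:main}}
\label{sec:lower}

We use two lemmas, which also serve in the upper bound and are proved at the end of this section. The first is classical; the singular values appear, for example, in~\cite{MNT,HUU}. The second follows the idea in~\cite{HKU} of subtracting $1/x$ from $1/\sin x$, and keeps track of the error so that the lower bound holds for every $n$.

\begin{lemma}[SVD of $M_n$]
\label{lem:svd}
For $1\le k\le n$, let $\theta_k=\frac{(2k-1)\pi}{2n+1}$ and
\[
\sigma_k=\frac1{2\sin(\theta_k/2)},\qquad
u_k(i)=\frac{2\sin(i\theta_k)}{\sqrt{2n+1}},\qquad
v_k(j)=\frac{2\cos((j-\frac12)\theta_k)}{\sqrt{2n+1}} .
\]
Then $U=(u_1\ \cdots\ u_n)$ and $V=(v_1\ \cdots\ v_n)$ are orthogonal $n\times n$ matrices, and $M_n=U\Sigma V^\top$ with $\Sigma=\operatorname{diag}(\sigma_1,\dots,\sigma_n)$.
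\end{lemma}

\begin{lemma}[Sum of the singular values]
\label{lem:sum}
Let $\Lambda_n:=\frac2{2n+1}\sum_{k=1}^n\sigma_k$. For all $n\ge1$,
\[
-\frac1{4n+2}\le\Lambda_n-\paren{c_*+\frac{\log(n)}\pi}\le O\paren{\frac1n}.
\]
\end{lemma}

\subsection{Deriving the Lower Bounds}
Let $M_n=LR$ be any factorization. By Lemma~\ref{lem:svd} and the Cauchy--Schwarz inequality,
\[
\sum_{k=1}^n\sigma_k=\operatorname{tr}\paren{U^\top LRV}\le\norm L_{\mathrm F}\norm R_{\mathrm F}\le\sqrt n\,\norm L_{\mathrm F}\norm R_\col .
\]
Write $\lambda=c_*+\frac{\log(n)}\pi$. Dividing by $n$, and using Lemma~\ref{lem:sum} and $\lambda\ge\frac12$, we obtain
\[
\gamma_2(M_n)\ge\gF(M_n)\ge\frac{2n+1}{2n}\,\Lambda_n\ge\lambda+\frac\lambda{2n}-\frac1{4n}\ge\lambda .
\]
This is the first assertion of Theorem~\ref{thm:main}. \qed

\subsection{Proof of Lemma~\ref{lem:svd}}
The formulas give $u_k(0)=0$ and $v_k(n+1)=0$, and the addition formulas give
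\[
u_k(j)-u_k(j-1)=v_k(j)/\sigma_k,\qquad v_k(i)-v_k(i+1)=u_k(i)/\sigma_k .
\]
Summing these, $M_nv_k=\sigma_ku_k$ and $M_n^\top u_k=\sigma_kv_k$. Thus the $u_k$ are eigenvectors of $M_nM_n^\top$, and the $v_k$ of $M_n^\top M_n$, with distinct eigenvalues $\sigma_k^2$. Each family is therefore orthogonal. Since $(2n+1)\theta_k$ is a multiple of $\pi$ and $0<\theta_k<\pi$,
\[
\sum_{i=1}^n\sin^2(i\theta_k)=\frac12\sum_{i=0}^{2n}\sin^2(i\theta_k)=\frac14\sum_{i=0}^{2n}\paren{1-\cos(2i\theta_k)}=\frac{2n+1}4 .
\]
So $\norm{u_k}_2=1$, and $\sigma_k\norm{v_k}_2^2=u_k^\top M_nv_k=\sigma_k$ gives $\norm{v_k}_2=1$. \qed

\subsection{Proof of Lemma~\ref{lem:sum}}
Let $h=\frac\pi{2n+1}$ and $x_k=\theta_k/2=(k-\frac12)h$, so that $x_n+h=\frac\pi2$. Let $g(x)=\frac1{\sin x}-\frac1x$ for $0<x\le\frac\pi2$, and $g(x)=0$ for $x\le0$. Then
\[
\pi\Lambda_n=\sum_{k=1}^n\frac1{k-\frac12}+h\sum_{k=1}^ng(x_k).
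\]
In terms of harmonic numbers, the first sum is $2H_{2n}-H_n=\log(4n)+\gamma+O(1/n)$. The $O(1/n)$ term is nonnegative: it tends to $0$, and it decreases with $n$ because $\frac1{n-1/2}\le\int_{n-1}^n\frac{\mathrm dx}x$ for $n\ge2$ by convexity.

The Taylor coefficients of $\frac1{\sin x}-\frac1x$ are nonnegative, so $g$ is nondecreasing and $0\le g\le g(\frac\pi2)<\frac12$. Also,
\[
\int_0^{\pi/2}g(x)\,\mathrm dx=\left[\log\frac{\tan(x/2)}x\right]_0^{\pi/2}=\log\frac4\pi .
\]
Comparing $hg(x_k)$ with the integrals of $g$ over $[x_k-h,x_k]$ and $[x_k,x_k+h]$ gives
\[
\log\frac4\pi-\frac h2\le h\sum_{k=1}^ng(x_k)\le\log\frac4\pi .
\]
Adding the two estimates and dividing by $\pi$ proves the lemma. \qed

\section{Our Factorization and Proof of the Upper Bounds in Theorem~\ref{thm:main}}
\label{sec:upper}

Lemma~\ref{lem:normalize} bounds the cost of the factors in eq.~\eqref{eq:factors} by $p+d_1/d_n-1$. Lemma~\ref{lem:profile} describes the row and column norms coming from the SVD, from which we read off $p$ and $d_1/d_n$.

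\begin{lemma}[Cost of normalization]
\label{lem:normalize}
Let $M_n=BC$ be any factorization, define $d_j$, $D$, and $p$ by eq.~\eqref{eq:data}, and suppose that $d_1\ge\dots\ge d_n$. Then the matrices in eqs.~\eqref{eq:factors} and~\eqref{eq:EF} satisfy $LR=M_n$ and
\[
\norm L_\row\norm R_\col\le p+\frac{d_1}{d_n}-1 .
\]
\end{lemma}

\begin{proof}
All $d_j$ and $p$ are positive because $B_{j,:}C_{:,j}=1$. By eq.~\eqref{eq:telescope}, $EF=M_n-DM_nD^{-1}$, so $LR=DM_nD^{-1}+EF=M_n$. The squared norms telescope as well:
\[
\norm{L_{i,:}}_2^2=\frac{d_i^2\norm{B_{i,:}}_2^2}p+\frac{d_1-d_i}{d_n},
\qquad
\norm{R_{:,j}}_2^2=p+\frac{d_n(d_j-d_n)}{d_j^2}.
\]
Both are at most $p+\frac{d_1-d_n}{d_n}$.
\end{proof}

From now on, $\theta_k$, $\sigma_k$, $U$, $\Sigma$, and $V$ refer to $M_N$. Define
\[
f(s):=\frac2{2N+1}\sum_{k=1}^N\sigma_k\cos(s\theta_k).
\]

\begin{lemma}[Row and column norms of the SVD factors]
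\label{lem:profile}
For $1\le i\le N$,
\begin{equation}
\label{eq:norms}
\big\|(U\Sigma^{1/2})_{i,:}\big\|_2^2=\Lambda_N-f(2i),\qquad
\big\|(\Sigma^{1/2}V^\top)_{:,i}\big\|_2^2=\Lambda_N+f(2i-1).
\end{equation}
Moreover, for every integer $0\le s\le2N$, we have $f(2N+1-s)=-f(s)$ and
\begin{equation}
\label{eq:step}
0\le f(s)-f(s+1)\le\frac1{\frac12+\min\{s,\,2N-s\}} .
\end{equation}
In particular, the column norms in eq.~\eqref{eq:norms} are nonincreasing in $i$.
\end{lemma}

\begin{proof}
Eq.~\eqref{eq:norms} follows from $2\sin^2x=1-\cos2x$ and $2\cos^2x=1+\cos2x$. The symmetry holds because $(2N+1)\theta_k$ is an odd multiple of $\pi$. For eq.~\eqref{eq:step}, let $\varphi=\frac{(s+1/2)\pi}{2N+1}\in(0,\pi)$. Then
\[
\sigma_k\big(\cos(s\theta_k)-\cos((s+1)\theta_k)\big)=\sin\big((s+\tfrac12)\theta_k\big)=\sin\big((2k-1)\varphi\big),
\]
and hence
\[
f(s)-f(s+1)=\frac2{2N+1}\sum_{k=1}^N\sin\big((2k-1)\varphi\big)=\frac2{2N+1}\cdot\frac{\sin^2(N\varphi)}{\sin\varphi}.
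\]
This is nonnegative, and $\sin\varphi\ge\frac2\pi\min\{\varphi,\pi-\varphi\}$ gives the upper bound.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem~\ref{thm:main}]
Let $B$ and $C$ be as in Definition~\ref{def:NSVD}. By Lemma~\ref{lem:profile}, we have $d_1\ge\dots\ge d_n$, so Lemma~\ref{lem:normalize} applies.

\smallskip\noindent\emph{Bounding $p$.}
For $1\le i\le n$, let $s=2(m+i)-1$, so that $2m<s<2N-2m$. By the inequality of arithmetic and geometric means and eqs.~\eqref{eq:norms} and~\eqref{eq:step},
\[
d_i\norm{B_{i,:}}_2\le\frac{d_i^2+\norm{B_{i,:}}_2^2}2=\Lambda_N+\frac{f(s)-f(s+1)}2\le\Lambda_N+\frac1{4m}.
\]
Since $N/n=1+O(1/\log(n))$, Lemma~\ref{lem:sum} gives $\Lambda_N=c_*+\frac{\log(n)}\pi+O(1/\log(n))$. Hence
\[
p\le c_*+\frac{\log(n)}\pi+O\paren{\frac1{\log(n)}}.
\]

\smallskip\noindent\emph{Bounding $d_1/d_n$.}
We have $f(N+1)\le f(N)=-f(N+1)$, so $f(N+1)\le0$. Summing eq.~\eqref{eq:step} therefore gives
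\[
f(2m+2)\le f(2m+1)\le\sum_{s=2m+1}^N\frac1s\le\log\frac N{2m}=:\ell ,
\]
and $\ell\le\log\big(1+\frac12\log(n)\big)$ by the choice of $m$. By eq.~\eqref{eq:norms} and the symmetry of $f$, we have $d_1^2=\Lambda_N+f(2m+1)$ and $d_n^2=\Lambda_N-f(2m+2)$. For large $n$ we have $\ell<\Lambda_N$, and then
\[
\frac{d_1}{d_n}\le\sqrt{\frac{\Lambda_N+\ell}{\Lambda_N-\ell}}=1+O\paren{\frac{\log\log(n)}{\log(n)}}.
\]

Substituting the two bounds into Lemma~\ref{lem:normalize} proves the bound on $\norm L_\row\norm R_\col$. The remaining inequality is $\frac1{\sqrt n}\norm L_{\mathrm F}\le\norm L_\row$.
\end{proof}

\subsection{Discussion on Lower-Triangular Factors}
\label{sec:triangular}
The factors in Definition~\ref{def:NSVD} are rectangular. A standard step (see~\cite{denisov}) makes them square and lower triangular at no cost. Since $L$ has rank $n$, the matrix $LL^\top$ has an invertible lower-triangular Cholesky factor $L'$, and $L'$ has the same row norms as $L$. The matrix $Q=(L')^{-1}L$ has orthonormal rows. Hence $R':=(L')^{-1}M_n=QR$ is lower triangular, and its column norms are at most those of $R$. So $M_n=L'R'$ also satisfies the bounds of Theorem~\ref{thm:main}.

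\begin{thebibliography}{99}

\bibitem{AK}
P.~Arkhipov and N.~P. Kalinin.
Improved error bounds for pure differentially private continual counting via matrix factorization.
arXiv:2607.08963, 2026.

\bibitem{bennett}
G.~Bennett.
Schur multipliers.
\emph{Duke Math. J.}, 44:603--639, 1977.

\bibitem{choquette}
C.~A. Choquette-Choo, H.~B. McMahan, K.~Rush, and A.~Thakurta.
Multi-epoch matrix factorization mechanisms for private machine learning.
In \emph{ICML}, 2023.

\bibitem{denisov}
S.~Denisov, H.~B. McMahan, K.~Rush, A.~Smith, and A.~Thakurta.
Improved differential privacy for SGD via optimal private linear operators on adaptive streams.
In \emph{NeurIPS}, 2022.

\bibitem{FHU}
H.~Fichtenberger, M.~Henzinger, and J.~Upadhyay.
Constant matters: Fine-grained error bound on differentially private continual observation.
In \emph{ICML}, 2023.

\bibitem{HKU}
M.~Henzinger, N.~P. Kalinin, and J.~Upadhyay.
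Normalized square root: Sharper matrix factorization bounds for differentially private continual counting.
arXiv:2509.14334, 2025. Also in \emph{FORC}, 2026.

\bibitem{HU}
M.~Henzinger and J.~Upadhyay.
Improved differentially private continual observation using group algebra.
In \emph{SODA}, 2025.

\bibitem{HUU}
M.~Henzinger, J.~Upadhyay, and S.~Upadhyay.
Almost tight error bounds on differentially private continual counting.
In \emph{SODA}, 2023.

\bibitem{LM}
C.~Li and G.~Miklau.
Optimal error of query sets under the differentially-private matrix mechanism.
In \emph{ICDT}, 2013.

\bibitem{li2015matrix}
C.~Li, G.~Miklau, M.~Hay, A.~McGregor, and V.~Rastogi.
The matrix mechanism: optimizing linear counting queries under differential privacy.
\emph{VLDB J.}, 24:757--781, 2015.

\bibitem{mathias}
R.~Mathias.
The Hadamard operator norm of a circulant and applications.
\emph{SIAM J. Matrix Anal. Appl.}, 14(4):1152--1167, 1993.

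\bibitem{MNT}
J.~Matou\v{s}ek, A.~Nikolov, and K.~Talwar.
Factorization norms and hereditary discrepancy.
\emph{Int. Math. Res. Not.}, 2020(3):751--780, 2020.

\end{thebibliography}

\end{document}
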